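\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}

\title{Stable quantum ergodicity for K\"ahler fibres and its regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For spin Hamiltonians with an arbitrary K\"ahler fibre over a manifold with Anosov geodesic flow, we prove that quantum ergodicity is stable whenever it holds for the Laplacian. The perturbation need only be small in $C^{2,\alpha}$ for some $\alpha>0$, and the perturbed flow has the Kolmogorov property. We also show that classical ergodicity can be destroyed by perturbations that are small in $C^2$.
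\end{abstract}
\maketitle

\section{Introduction}

\subsection{Backgrounds}

By the work of Shnirelman \cite{Sh}, Zelditch \cite{Z87} and Colin de Verdi\`ere \cite{CdV}, an ergodic geodesic flow forces almost all Laplace eigenfunctions to equidistribute. Ma-Ma \cite{MM} extended this quantum ergodicity (QE) to sequences of unitary flat bundles, obtained by quantizing a K\"ahler manifold $N$ on which the fundamental group acts.

Ben Ovadia-Ma-Rodriguez Hertz \cite[Theorem 1.4]{BMR} showed that both classical and quantum ergodicity survive perturbation of the Hamiltonian, under three hypotheses: $N=\mathbb{CP}^n$, the holonomy is dense in $\mathrm{SU}_{n+1}$, and the perturbation is small in $C^k$ for an unspecified large $k$.

We replace the first two hypotheses by a necessary and sufficient condition, and the third by smallness in $C^{2,\alpha}$. We then prove that the classical statement is false for $\alpha=0$.

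\subsection{Geometric setup}

Let $X$ be a closed connected Riemannian manifold whose geodesic flow $g_t$ on $Y=S^*X$ is Anosov, and put $\Gamma=\pi_1(X)$. Let $N$ be a compact connected complex manifold of real dimension $d>0$, with a positive line bundle $(L,h^L)$. We assume that $\Gamma$ acts holomorphically on $N$ and $L$, preserving $h^L$. It then preserves the K\"ahler metric defined by $c_1(L,h^L)$. Following \cite{BMR}, set
\begin{gather*}
F_p=\Gamma\backslash\big(\widetilde X\times H^{(0,0)}(N,L^p)\big),\qquad q^*T^*X=\Gamma\backslash(T^*\widetilde X\times N),\\
M=q^*S^*X=\Gamma\backslash(S^*\widetilde X\times N).
\end{gather*}
The manifold $q^*T^*X$ has the symplectic form $\omega_{T^*X}+2\pi c_1(L,h^L)$. The horizontal geodesic flow on $M$ is $G_t(y,w)=(g_ty,w)$, and we denote its generator by $\mathcal X$.

A \emph{Hamiltonian operator} is an elliptic self-adjoint family $\HH^{F_p}$ of order two, acting on $C^\infty(X,F_p)$, as in \cite[\S\,3.2]{BMR}. Its principal symbol is a smooth real function $\HH$ on $q^*T^*X$, with Hamiltonian flow $\psi^\HH_t$. The basic example is $p^{-2}\Delta^{F_p}$, for which $\HH=\|\xi\|^2$. We fix $0<a<b$ and put
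\[
K=\{a/2\leqslant\|\xi\|^2\leqslant 2b\}\subset q^*T^*X.
\]
We only consider Hamiltonians with $\HH^{-1}([a,b])\subset K$ and no critical value in $[a,b]$.

\subsection{QE}

Let $(u_{p,j})_j$ be an orthonormal eigenbasis of $\HH^{F_p}$ with eigenvalues $\lambda_{p,j}$, and let $J_p=\{j\mid\lambda_{p,j}\in[a,b]\}$. For $\cA\in C_c^\infty(q^*T^*X)$, let $\cA_p=\mathrm{Op}_{p^{-1}}(T_{\cA,p})$ be its mixed quantization, which is Berezin-Toeplitz along $N$ and Weyl along $T^*X$. Let $\overline\cA(c)$ be its Liouville average on $\HH^{-1}(c)$. The eigenbases are \emph{quantum ergodic} if for every $\cA$,
\begin{equation}\label{QE}
\lim_{p\to\infty}\frac1{|J_p|}\sum_{j\in J_p}\big|\langle\cA_pu_{p,j},u_{p,j}\rangle-\overline\cA(\lambda_{p,j})\big|^2=0 .
\end{equation}
By the usual diagonal argument, this gives equidistribution along a set of density one. They are \emph{quantum weak mixing} if in addition, for every $\tau\in\R$ and every sequence $\delta_p\to0$,
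\begin{equation}\label{QWM}
\lim_{p\to\infty}\frac1{|J_p|}\sum_{j\in J_p}\ \sum_{\substack{k\neq j\\ |p(\lambda_{p,k}-\lambda_{p,j})-\tau|\leqslant\delta_p}}\big|\langle\cA_pu_{p,j},u_{p,k}\rangle\big|^2=0 .
\end{equation}

\subsection{Ergodic partially hyperbolic flows}

Our dynamical result does not require the perturbation to be Hamiltonian.

\begin{theo}\label{Tdyn}
Suppose that $\Gamma$ has a dense orbit in $N$. For any $\alpha\in(0,1)$ and $\Lambda>0$ there is $\eps>0$ with the following property. If a smooth vector field $\mathcal Z$ on $M$ preserves a smooth volume and satisfies
\[
|\mathcal Z-\mathcal X|_{C^1}\leqslant\eps,\qquad|\mathcal Z|_{C^{1,\alpha}}\leqslant\Lambda,
\]
then its flow has the Kolmogorov property. In particular, it is mixing of all orders.
\end{theo}

\subsection{Main results}

\begin{theo}\label{Tmain}
Let $\alpha\in(0,1)$. The following are equivalent.
\begin{enumerate}
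\item The group $\Gamma$ has a dense orbit in $N$.
\item The flow $G_t$ is ergodic.
\item Every choice of eigenbases of $p^{-2}\Delta^{F_p}$ is quantum ergodic.
\item For every $\Lambda>0$ there is $\eps>0$ such that, whenever
\begin{equation}\label{small}
\big|\HH-\|\xi\|^2\big|_{C^2(K)}\leqslant\eps,\qquad\big|\HH-\|\xi\|^2\big|_{C^{2,\alpha}(K)}\leqslant\Lambda,
\end{equation}
the flow $\psi^\HH_t$ has the Kolmogorov property on $\HH^{-1}(c)$ for every $c\in[a,b]$, and every choice of eigenbases of $\HH^{F_p}$ is quantum weak mixing.
\end{enumerate}
\end{theo}

One would like to drop the second bound in \eqref{small}, since the first already guarantees partial hyperbolicity. This is impossible.

\begin{theo}\label{Tsharp}
There is $n_0$ such that the following holds for $N=\mathbb{CP}^n$ with $n\geqslant n_0$ and for every closed orientable hyperbolic surface $X$. There is a representation $\rho\colon\Gamma\to\mathrm{SU}_{n+1}$ with dense image such that, for every $\eps>0$, some smooth function $\HH$, equal to $\|\xi\|^2$ outside $K$, satisfies $|\HH-\|\xi\|^2|_{C^2}\leqslant\eps$ and has a non-ergodic flow on $\HH^{-1}(c)$ for every $c\in[a,b]$.
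\end{theo}

\begin{remark}
For these examples, $G_t$ is stably Kolmogorov in $C^{1,\alpha}$ for every $\alpha>0$, but it is not stably ergodic in $C^1$. Theorem \ref{Tsharp} concerns the classical flow and large $n$. We do not decide whether it holds for $n=1$, nor whether QE fails for the Hamiltonians it produces.
\end{remark}

\subsection{An example}

Let $U$ be a simply connected compact Lie group, and let $N$ be the coadjoint orbit of a nonzero dominant weight $\lambda$. By the Borel-Weil theorem, the fibres of $F_p$ are the irreducible representations of highest weight $p\lambda$. Theorem \ref{Tmain} applies to every $\rho\colon\Gamma\to U$ with dense image. This covers all flag manifolds, and systems of several spins when $U=(\mathrm{SU}_2)^k$. It also covers holonomy dense in $\mathrm{Sp}_n\subset\mathrm{SU}_{2n}$, which acts transitively on $\mathbb{CP}^{2n-1}$.

\subsection{Comparison with related work}

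The analytic calculus that we use is that of \cite{BMR}, and the idea of reducing the flow to the holonomy action on a central leaf also comes from there. Ceki\'c-Lefeuvre \cite{CL} treat nearly flat principal connections, for which the perturbed dynamics is still isometric along the fibres.

The holonomy action is handled in \cite{BMR} through the KAM theorems of Dolgopyat-Krikorian \cite{DK} and DeWitt \cite{De}. These need an isotropic manifold and many derivatives. More recently, DeWitt-Dolgopyat-Zhang \cite{DDZ} proved stable ergodicity of dense groups of rotations on spheres of every dimension at least two, for smooth volume preserving perturbations. Their proof also starts from \cite{DK}. Cooper \cite{Co} obtains stable ergodicity for partially hyperbolic diffeomorphisms with two-dimensional centre that expand on average. Fakhari-Nassiri-Rajabzadeh \cite{FNR} construct stably ergodic $C^{1,\alpha}$ actions from expansion and bounded distortion.

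Our argument uses neither KAM theory nor expansion. We iterate commutators with one fixed map that is close to a small rotation. Iterated commutators go back to Zassenhaus. They were used for diffeomorphisms by Ghys \cite{Gh} and Loray-Rebelo \cite{LR}, and the resulting multiscale approximation resembles the Solovay-Kitaev algorithm. As a by-product we get stable ergodicity of group actions on flag manifolds and even-dimensional spheres in class $C^{1,\beta}$, without volume preservation (Corollary \ref{Cgroup}). The proof of Theorem \ref{Tsharp} adapts the long thin covers of \cite{BLR,KR}, together with quantitative general position in the spirit of \cite{GG}.

\section{Mixed quantization and quantum ergodicity}

In this section, we reduce the quantum statements to classical ones. We use the following facts from \cite[\S\,3]{BMR}, where $\cA,\mathscr B\in C_c^\infty(q^*T^*X)$ and $\phi\in C_c^\infty(\R)$. The family $\cA_p$ is bounded. Up to errors $O(p^{-1})$ in operator norm, adjoints correspond to complex conjugation, and
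\[
\cA_p\mathscr B_p=(\cA\mathscr B)_p,\qquad\phi(\HH^{F_p})=(\phi(\HH))_p,\qquad U_{-t}\cA_pU_t=(\cA\circ\psi^\HH_t)_p .
\]
Here $U_t=e^{-\sqrt{-1}tp\HH^{F_p}}$ and $t$ is bounded. The local Weyl law states that
\[
\frac{(2\pi/p)^{\dim X}}{\dim F_p}\operatorname{Tr}\big[\phi(\HH^{F_p})\cA_p\big]\longrightarrow\frac1{\operatorname{Vol}(N)}\int\phi(\HH)\cA\,dv_{q^*T^*X}.
\]
Approximating the indicator of $[a,b]$ from both sides, we deduce
\begin{equation}\label{Weyl}
\lim_{p\to\infty}\frac1{|J_p|}\sum_{j\in J_p}\|\cA_pu_{p,j}\|^2=\frac1{\operatorname{Vol}(\HH^{-1}([a,b]))}\int_{\HH^{-1}([a,b])}|\cA|^2\,dv_{q^*T^*X}.
\end{equation}

\begin{prop}\label{Pqwm}
If $\psi^\HH_t$ is weak mixing on $\HH^{-1}(c)$ for all $c\in[a,b]$, then \eqref{QE} and \eqref{QWM} hold.
\end{prop}

\begin{proof}
We follow Zelditch \cite{Z96}. Subtracting $\phi(\HH)$, where $\phi=\overline\cA$ on $[a,b]$, we may assume that $\overline\cA=0$ on $[a,b]$. It then suffices to prove \eqref{QWM} with the terms $k=j$ allowed.

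The $(j,k)$ matrix element of $T^{-1}\int_0^Te^{-\sqrt{-1}t\tau}U_{-t}\cA_pU_t\,dt$ is that of $\cA_p$ times a scalar. For the pairs in question this scalar has modulus at least $1/2$, once $T|\delta_p|\leqslant1$. By Bessel's inequality and \eqref{Weyl}, the upper limit in \eqref{QWM} is at most four times the mean of
\[
\Big|\frac1T\int_0^Te^{-\sqrt{-1}t\tau}\cA\circ\psi^\HH_t\,dt\Big|^2
\]
over $\HH^{-1}([a,b])$. The flow has no nonconstant eigenfunction on any level. So this mean tends to zero as $T\to\infty$, by the mean ergodic theorem and dominated convergence.
\end{proof}

The holomorphic automorphisms of $(N,L,h^L)$ form a compact Lie group. Let $U$ be the closure of the image of $\Gamma$ in it. Then $\Gamma$ has a dense orbit in $N$ if and only if $U$ acts transitively.

\begin{prop}\label{Pnec}
If $U$ is not transitive, then statements (2) and (3) of Theorem \ref{Tmain} fail.
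\end{prop}

\begin{proof}
Averaging over $U$ gives a smooth real invariant function $f\neq0$ on $N$ with mean zero. It is a first integral of $G_t$. Moreover $T_{f,p}$ is a parallel Hermitian endomorphism of $F_p$, so it commutes with $\Delta^{F_p}$. Take joint eigenbases and $\cA=f\phi(\|\xi\|^2)$, with $\phi=1$ on $[a,b]$. Then $\overline\cA=0$ on $[a,b]$, and
\[
|\langle\cA_pu_{p,j},u_{p,j}\rangle|=\|\cA_pu_{p,j}\|+O(p^{-1})\qquad(j\in J_p).
\]
By \eqref{Weyl}, the limit in \eqref{QE} is positive.
\end{proof}

\section{Commutators and bounded distortion}

In this section, we show that maps close to one small rotation and $d$ translations generate approximate translations at all smaller scales.

\subsection{The commutator scheme}

A \emph{time function} for a local diffeomorphism $f$ of $\R^d$ is a Lipschitz function $\tau_f$ on its domain. We assign time functions to words by composing the maps $(w,t)\mapsto(f(w),t+\tau_f(w))$. Let $e_1,\dots,e_d$ be the standard basis.

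\begin{prop}\label{Pcomm}
Let $\beta\in(0,1)$ and $B\in\mathrm{GL}_d(\R)$. There are $\kappa,R,\eps>0$ with the following property. Let $h,f_1,\dots,f_d$ be maps on $B(0,11R)$, equipped with time functions, that are $\eps$-close in $C^{1,\beta}$ to $e^{\kappa B}$ and to the translations by $e_1,\dots,e_d$, respectively. Then $h$ has a unique fixed point $o$, and there is $\lambda\in(0,1)$ such that for every $w\in B(0,1)$ there are words $\Phi_n$ in these maps and their inverses satisfying:
\begin{enumerate}
\item $\Phi_n$ is defined and $2$-bi-Lipschitz on $B(w,10d\lambda^n)$, and the image of this ball contains $B(o,\lambda^n)$;
\item on this ball $\tau_{\Phi_n}$ is bounded independently of $n$, and its oscillation tends to zero as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Constants $C$ depend only on $B$ and $\beta$, while $C_\kappa$ may also depend on $\kappa$. We choose $\kappa$ small first and $\eps$ afterwards.

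Since $e^{\kappa B}-I$ is invertible, the contraction principle gives a unique fixed point $o$, with $|o|\leqslant C_\kappa\eps$. Translate it to $0$, and put
\[
A=Dh(0),\qquad S=A-I,\qquad\lambda=\|S\|.
\]
As $S=\kappa B+O(\kappa^2)$, we have $C^{-1}\kappa\leqslant\lambda\leqslant C\kappa$ and $\|S^{-1}\|\leqslant K_0/\lambda$, where $K_0\geqslant1$ depends only on $B$. Set $R=100dK_0$.

\emph{Step 1: translations at every scale.} Define
\[
f_{i,0}=f_i,\qquad f_{i,n+1}=f_{i,n}^{-1}\,h\,f_{i,n}\,h^{-1},
\]
with domains $\Omega_0=B(0,10R)$ and $\Omega_n=B(0,R\lambda^{n-1})$ for $n\geqslant1$. Fix $i$, and write
\[
v_n=f_{i,n}(0),\quad E_n=\|Df_{i,n}(0)-I\|,\quad H_n=[Df_{i,n}]_{\beta,\Omega_n}+[Dh]_{\beta,\Omega_n}.
\]
Assume inductively that $|v_n|\leqslant2\lambda^n$ and that $\|Df_{i,n}-I\|\leqslant1/10$ on $\Omega_n$. Then $f_{i,n+1}$ is defined on $\Omega_{n+1}$, and all intermediate points lie in $B(0,4R\lambda^n)\subset\Omega_n$. The chain rule gives $H_{n+1}\leqslant CH_n$.

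On this ball, replacing $f_{i,n}$ and $h$ by their affine parts at $0$ changes values by at most $CH_n\lambda^{n(1+\beta)}$, and derivatives by at most $CH_n\lambda^{n\beta}$. For $f(w)=v+Pw$ we have
\[
f^{-1}AfA^{-1}(w)=P^{-1}Sv+w+P^{-1}[S,P-I]A^{-1}w .
\]
Hence, for a constant $C_0\geqslant1$ independent of $\kappa$,
\begin{gather*}
H_{n+1}\leqslant C_0H_n,\qquad E_{n+1}\leqslant C_0\lambda E_n+C_0H_n\lambda^{n\beta},\\
|v_{n+1}-Sv_n|\leqslant C_0E_n\lambda^{n+1}+C_0H_n\lambda^{n(1+\beta)} .
\end{gather*}
Put $\vartheta=2C_0\lambda^\beta$, and choose $\kappa$ so small that $K_0\vartheta\leqslant1/2$. The first two inequalities give $E_n+H_n\lambda^{n\beta}\leqslant C_\kappa\eps\vartheta^n$. The third then gives
\[
|S^{-n-1}v_{n+1}-S^{-n}v_n|\leqslant C_\kappa\eps(K_0\vartheta)^n,
\]
which is summable. Consequently, for $w\in\Omega_n$,
\begin{equation}\label{trans}
\|Df_{i,n}(w)-I\|\leqslant C_\kappa\eps\vartheta^n,\qquad\big|S^{-n}(f_{i,n}(w)-w)-e_i\big|\leqslant C_\kappa\eps .
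\end{equation}
For small $\eps$ this closes the induction. The inverse maps satisfy \eqref{trans} on $\frac12\Omega_n$, with $-e_i$ in place of $e_i$.

\emph{Step 2: moving $w$ towards the fixed point.} Let $w_0=w$, and suppose that $|S^{-(n-1)}w_{n-1}|\leqslant2d$. Choose $k\in\mathbb Z^d$ within distance $d$ of $S^{-n}w_{n-1}$, so that $|k|\leqslant3dK_0/\lambda$. Put
\[
\phi_n=f_{d,n}^{-k_d}\cdots f_{1,n}^{-k_1},\qquad w_n=\phi_n(w_{n-1}).
\]
This word has at most $C_\kappa$ letters. By \eqref{trans}, each of its initial segments moves points by at most $4dK_0\lambda^{n-1}$. So $\phi_n$ is defined on $B(w_{n-1},20d\lambda^{n-1})$, with all intermediate points in $\frac12\Omega_n$. On this ball $\|D\phi_n-I\|\leqslant C_\kappa\eps\vartheta^n$. Also $|S^{-n}w_n|\leqslant d+C_\kappa\eps\leqslant2d$, so the construction continues.

Let $\Phi_n=\phi_n\cdots\phi_1$. The errors in the derivatives are summable. Hence $\Phi_n$ is defined on $B(w,10d\lambda^n)$ and satisfies $\|D\Phi_n-I\|\leqslant1/2$ there. Its image contains $B(w_n,5d\lambda^n)$, which contains $B(0,\lambda^n)$. This proves (1).

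\emph{Step 3: time functions.} Let $\ell_n$ be the sum of the Lipschitz constants of $\tau_{f_{i,n}}$ and $\tau_h$. Then $\ell_{n+1}\leqslant C\ell_n$. For $w\in\Omega_{n+1}$ and $w'=h^{-1}w$,
\[
\tau_{f_{i,n+1}}(w)=\big[\tau_h(f_{i,n}w')-\tau_h(w')\big]+\big[\tau_{f_{i,n}}(w')-\tau_{f_{i,n}}(f_{i,n+1}w)\big].
\]
This has modulus at most $C\ell_n\lambda^n$. We may assume that $C\lambda\leqslant1/2$, so the contributions of the $\phi_n$ to $\tau_{\Phi_n}$ are summable. The Lipschitz constant of $\tau_{\Phi_n}$ is $O(C^n)$, so its oscillation is $O((C\lambda)^n)$. This proves (2).
\end{proof}

\subsection{Homogeneous fibres}

\begin{lemma}\label{Lmorse}
If $U$ acts transitively on $N$, then some element of its Lie algebra $\mathfrak u$ generates a vector field with a nondegenerate zero.
\end{lemma}

\begin{proof}
The lift of the action to $L$ provides a moment map $\mu\colon N\to\mathfrak u^*$. The Hamiltonian vector fields of the functions $\langle\mu,\mathfrak a\rangle$ span every tangent space, so $\mu$ is an immersion. By Sard's theorem, $\langle\mu,\mathfrak a\rangle$ is a Morse function for almost every $\mathfrak a$. Its maximum is the required zero.
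\end{proof}

\begin{lemma}\label{Lchart}
Let $\Gamma$ be dense in a compact Lie group $U$ acting transitively and isometrically on a closed connected $d$-manifold $N$. Suppose that some $\mathfrak a\in\mathfrak u$ has a nondegenerate zero $w_*$, with linearization $B$. Take $\kappa,R,\eps$ from Proposition \ref{Pcomm}. Then there are arbitrarily small charts centred at $w_*$, and elements $\gamma_0,\dots,\gamma_d\in\Gamma$, such that on $B(0,12R)$ these elements are $\eps/2$-close in $C^{1,\beta}$ to $e^{\kappa B}$ and to the translations by $e_1,\dots,e_d$.
\end{lemma}

\begin{proof}
Use the chart $w\mapsto\exp_{w_*}(r_0w)$, in which $\exp(\kappa\mathfrak a)$ is exactly $e^{\kappa B}$. Choose $\mathfrak a_i\in\mathfrak u$ with value $e_i$ at $w_*$. As $r_0\to0$, the map $\exp(r_0\mathfrak a_i)$ converges in this chart to the translation by $e_i$, in $C^\infty$ on bounded sets. Fix a small $r_0$, and approximate these $d+1$ elements of $U$ by elements of $\Gamma$.
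\end{proof}

\begin{coro}\label{Cgroup}
In the setting of Lemma \ref{Lchart}, suppose that $\Gamma$ is generated by a finite tuple. Then every tuple of $C^{1,\beta}$ diffeomorphisms that is $C^{1,\beta}$-close enough to it generates a group that is ergodic for the Lebesgue measure class.
\end{coro}

\begin{proof}
The perturbed words representing $\gamma_0,\dots,\gamma_d$ satisfy the hypotheses of Proposition \ref{Pcomm}. An invariant set with a density point in $B(0,1)$ therefore has density tending to one in $B(o,\lambda^n)$. This cannot hold for both a set and its complement, so one of the two is null in $B(0,1)$. Finitely many images of this ball cover $N$, and this property persists under perturbation.
\end{proof}

\section{Stable ergodicity}

In this section, we prove Theorems \ref{Tdyn} and \ref{Tmain}. For Theorem \ref{Tdyn}, it suffices to take a sequence of volume preserving fields $\mathcal Z_k$, converging to $\mathcal X$ in $C^1$ and bounded in $C^{1,\alpha}$, and to treat all large $k$. We write $\psi_t$ for the flow of $\mathcal Z_k$. The words \emph{uniform} and \emph{converge} refer to $k\to\infty$.

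\subsection{Unperturbed dynamical system}

The map $G_1$ is partially hyperbolic. On $S^*\widetilde X\times N$, its strong leaves are the sets $W^{s/u}(y)\times\{w\}$, and its central leaves are products of an orbit with $N$. Thus the central foliation is smooth, $G_1$ is isometric along it, and the strong holonomies between central leaves do not change the coordinate $w$.

A \emph{chain} is a finite sequence of points in which each point lies on the local stable leaf, the local unstable leaf or the orbit of the previous one. By local product structure and connectedness, any two points of $S^*\widetilde X$ are joined by a chain. In particular, every $\gamma\in\Gamma$ is the holonomy on $N$ of a closed chain in $Y$, based at any given point.

The sum of the strong bundles of $g_t$ is a contact structure, so the strong foliations are not jointly integrable. We can therefore fix $y_0\in Y$ and a short path with unstable, stable, unstable and stable legs that goes from $y_0$ to $g_{t_0}y_0$, where $t_0\neq0$ is small.

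\subsection{Perturbed dynamical system}

We recall some standard facts, valid for large $k$.

\begin{enumerate}
\item[(P1)] The map $\psi_1$ is partially hyperbolic, and its bundles and local strong leaves converge to those of $G_1$. The strong bundles have a uniform exponential rate $\nu>0$. Moreover $\|D\psi_{\pm n}|_{E^c}\|\leqslant Ce^{\epsilon n}$, with $C$ uniform and $\epsilon\to0$. In particular $\psi_1$ is centre bunched.
\item[(P2)] The map $\psi_1$ is dynamically coherent \cite[\S\S\,6, 7]{HPS}. There are invariant foliations $W^c$, $W^{cs}$, $W^{cu}$ with $C^1$ leaves, and $W^{cs}$, $W^{cu}$ are subfoliated by $W^c$ and the corresponding strong foliation. Their plaques converge to those of $G_1$. Two points whose full orbits stay close lie in one central plaque, so each flow line lies in a central leaf.
\item[(P3)] The bundle $E^c$ is $\beta$-H\"older, with uniform constant and uniform exponent $\beta\leqslant\alpha$. Indeed, the usual estimate \cite[\S\,6.1]{BS}, applied to $E^{cs}$ and $E^{cu}$, involves only the rates and the $C^{1,\alpha}$ norm. So the central plaques are uniformly $C^{1,\beta}$.
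\item[(P4)] The foliation $W^u$ is absolutely continuous, and $W^s$ is $C^1$ inside each leaf of $W^{cs}$ \cite[Theorem B]{PSW}.
\end{enumerate}

An \emph{$su$-path} is a concatenation of paths in strong leaves. A set is \emph{$su$-saturated} if no $su$-path leaves it. We use two theorems of Burns-Wilkinson \cite[Theorems 0.1 and 5.1]{BW} on $C^2$ volume preserving, centre bunched partially hyperbolic diffeomorphisms.
\begin{enumerate}
\item[(P5)] The set of Lebesgue density points of a measurable $su$-saturated set is $su$-saturated. If every measurable $su$-saturated set is null or conull, then the map has the Kolmogorov property.
\end{enumerate}

The regularity of strong holonomies between central plaques is studied in \cite{PSW,Br}. We need a bound that depends only on the $C^{1,\alpha}$ norm, so we include a proof.

\begin{lemma}\label{Lhol}
The local stable and unstable holonomies between central plaques are uniformly $C^{1,\beta/2}$.
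\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space, and let $\Pi_z$ be the orthogonal projection onto $E^c_z$. For $z,z'$ in one central plaque, (P3) gives
\begin{equation}\label{lin}
\begin{split}
z'-z&=\Pi_z(z'-z)+O(|z'-z|^{1+\beta}),\\
\psi_1z'-\psi_1z&=D\psi_1(z)\Pi_z(z'-z)+O(|z'-z|^{1+\beta}).
\end{split}
\end{equation}
Let $H$ be a stable holonomy. Put $x=H(z)$ and $x'=H(z')$, and write $z_n=\psi_nz$, and similarly for the other points. Define
\[
A_n(z)=\big(D\psi_n(x)|_{E^c}\big)^{-1}\Pi_{x_n}D\psi_n(z)|_{E^c}.
\]
Since $|x_n-z_n|\leqslant Ce^{-\nu n}$, we have $\|A_{n+1}-A_n\|\leqslant Ce^{(2\epsilon-\beta\nu)n}$. So $A_n$ converges to a uniformly bounded map $A$, and $\|A_n-A\|\leqslant Ce^{-\beta\nu n/2}$.

Let $\delta=|z'-z|$, and choose $n$ with $e^{-\nu n}\asymp\delta^2$. Put $\sigma=\beta/20$. For large $k$ we have $e^{\epsilon n}\leqslant C\delta^{-\sigma}$. Iterating a short central curve from $z$ to $z'$ shows that $|z_l'-z_l|\leqslant C\delta^{1-\sigma}$ for $l\leqslant n$. The iterates of its image under $H$ therefore stay in the central plaques of the points $x_l$. At time $n$,
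\begin{equation}\label{cmp}
x_n'-x_n=z_n'-z_n+O(\delta^2).
\end{equation}
Iterating backwards, we get $|x_l'-x_l|\leqslant C\delta^{1-2\sigma}$ for $l\leqslant n$. Summing the errors in \eqref{lin} now gives
\[
x_n'-x_n=D\psi_n(x)\Pi_x(x'-x)+O(\delta^{1+\beta-6\sigma}),
\]
and the same estimate holds for $z_n'-z_n$. Insert both in \eqref{cmp} and apply $(D\psi_n(x)|_{E^c})^{-1}\Pi_{x_n}$. We obtain
\[
H(z')-H(z)=A(z)\Pi_z(z'-z)+O(\delta^{1+\beta/2}).
\]
A uniform Taylor estimate of this form is a uniform $C^{1,\beta/2}$ bound on a smaller plaque. The unstable case is symmetric.
\end{proof}

\subsection{Reducing to a perturbation of the $\Gamma$-action}

Apply Lemmas \ref{Lmorse} and \ref{Lchart} with the exponent $\beta/4$, and put $z_0=(y_0,w_*)$. Fix a small disc $D\subset Y$ through $y_0$ transverse to $g_t$. The central plaque of $z_0$ meets $D\times N$ in a graph over a neighbourhood of $w_*$. Let $\jmath$ parametrize this graph by the chart of Lemma \ref{Lchart}. Then $(w,t)\mapsto\psi_t\jmath(w)$ gives uniformly $C^{1,\beta}$ coordinates on the plaque.

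Call a pair $(f,\tau)$ \emph{admissible} if an $su$-path joins $\jmath(w)$ to $\psi_{\tau(w)}\jmath(f(w))$ for every $w$ in the domain of $f$. The flow maps $su$-paths to $su$-paths, so words in admissible pairs are admissible.

\begin{lemma}\label{Lred}
For large $k$, there are admissible pairs $(f_i,\tau_{f_i})$, $1\leqslant i\leqslant d$, and $(h_\theta,\tau_{h_\theta})$, $0\leqslant\theta\leqslant1$, such that $h_\theta,f_1,\dots,f_d$ satisfy the hypotheses of Proposition \ref{Pcomm} for every $\theta$. If $o_\theta$ is the fixed point of $h_\theta$, then $\theta\mapsto\tau_{h_\theta}(o_\theta)$ is continuous and nonconstant.
\end{lemma}

\begin{proof}
Fix a closed chain at $y_0$ with holonomy $\gamma_i$. Starting from $z_0$, choose a chain for $\psi_t$ that converges to its horizontal lift. Its endpoint converges to $(y_0,\gamma_iw_*)$. By local product structure, we can add a stable and an unstable leg, of lengths tending to zero, to end on the central plaque of $z_0$.

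Compose the holonomies and flow maps along this chain, and read the result in the coordinates $(w,t)$. After subtracting the total time of the flow legs, we get an admissible pair. Its map converges uniformly to $\gamma_i$, and its time function converges uniformly to a constant. Both are bounded in $C^{1,\beta/2}$ by Lemma \ref{Lhol}, so the convergence holds in $C^{1,\beta/4}$. This defines $h_0$ for $i=0$, and $f_i$ for $i\geqslant1$.

Next consider the four-legged path at $y_0$. Choose $z^u\in W^u_\loc(z_0)$ and $z^s\in W^s_\loc(z_0)$ converging to points on the central leaves of the horizontal lifts of its first and third corners. Let $z_\theta$ move from $z_0$ to $z^u$ in $W^u_\loc(z_0)$, and put $z_\theta'=W^s_\loc(z_\theta)\cap W^{cu}_\loc(z^s)$. The strong holonomies
\[
W^c_\loc(z_0)\to W^c_\loc(z_\theta)\to W^c_\loc(z'_\theta)\to W^c_\loc(z^s)\to W^c_\loc(z_0)
\]
define an admissible pair $(Q_\theta,\tau_{Q_\theta})$. It depends continuously on $\theta$ in $C^0$, and it equals $(\mathrm{id},0)$ for $\theta=0$. As above, $Q_\theta$ converges to the identity in $C^{1,\beta/4}$, uniformly in $\theta$, while $\tau_{Q_1}$ converges to $t_0$.

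Set $h_\theta=Q_\theta h_0$. Its fixed point is unique, hence continuous in $\theta$. Finally, $\tau_{h_1}(o_1)-\tau_{h_0}(o_0)$ converges to $t_0\neq0$.
\end{proof}

\subsection{Flow stable ergodicity}

\begin{proof}[Proof of Theorem \ref{Tdyn}]
Let $E\subset M$ be measurable and $su$-saturated. By (P5), we must show that $E$ is null or conull, and we may replace $E$ by the Borel set of its density points. Define
\[
b_w(t)=\mathbf 1_E(\psi_t\jmath(w)).
\]
We regard $w\mapsto b_w$ as a bounded measurable map into the separable space $L^1(\R,e^{-|t|}dt)$. The shifts $\Theta_\tau b=b(\cdot+\tau)$ form a strongly continuous group on this space. For every admissible pair,
\begin{equation}\label{inv}
b_w=\Theta_{\tau(w)}b_{f(w)} .
\end{equation}

Almost every $w\in B(0,1)$ is a Lebesgue point of this map. Fix such a $w$ and fix $\theta$. Apply Proposition \ref{Pcomm} to $h_\theta,f_1,\dots,f_d$. Along a subsequence, the time functions $\tau_{\Phi_n}$ converge uniformly to a constant $\tau_*$. Put $b_*=\Theta_{-\tau_*}b_w$. By \eqref{inv} and the bi-Lipschitz bound, along this subsequence
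\begin{equation}\label{conc}
\frac1{\operatorname{Vol}B(o_\theta,\lambda^n)}\int_{B(o_\theta,\lambda^n)}\|b_{w'}-b_*\|\,dw'\longrightarrow0 .
\end{equation}
The bi-Lipschitz map $h_\theta$ fixes $o_\theta$. So \eqref{inv} and \eqref{conc} imply that $\tau_{h_\theta}(o_\theta)$ is a period of $b_*$, and hence of $b_w$. By Lemma \ref{Lred}, the group of periods of $b_w$ contains an interval. Thus $b_w$ is almost everywhere equal to $0$ or almost everywhere equal to $1$.

For two Lebesgue points, \eqref{conc} holds along a common subsequence, so they give the same constant. If necessary, replace $E$ by the set of density points of its complement. We may then assume that $b_w=1$ for almost every $w\in B(0,1)$.

Let $P=\{\psi_t\jmath(w)\mid |w|<1,\ |t|<\delta\}$, where $\delta$ is small and fixed. Let $O$ be obtained by saturating $P$ first by local stable leaves and then by local unstable leaves. This open set contains a ball about $z_0$ of uniform radius. For every $t$, the set $\psi_{-t}E$ is conull in $P$, so by (P4) it is conull in $O$. As $E$ contains its density points, we get $\psi_tO\subset E$ for all $t$. Therefore $E$ contains every point joined to $O$ by a chain.

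For $G_t$, every point is joined by a chain to any given ball about $z_0$, since all $\Gamma$-orbits in $N$ are dense. By (P1) and the compactness of $M$, every point is joined to $O$ by a chain of $\psi_t$ when $k$ is large. Hence $E=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Assume (1) and \eqref{small}, and let $c\in[a,b]$. The level $\HH^{-1}(c)$ is the radial graph over $M$ of a function that is $C^2$-close to $\sqrt c$ and bounded in $C^{2,\alpha}$. Project the Hamiltonian vector field to $M$ and divide it by $2\sqrt c$. The result preserves a smooth volume, is $C^1$-close to $\mathcal X$, and is bounded in $C^{1,\alpha}$, uniformly in $c$. Theorem \ref{Tdyn} and Proposition \ref{Pqwm} give (4).

Taking $\HH=\|\xi\|^2$ shows that (4) implies (2) and (3). Each of these implies (1) by Proposition \ref{Pnec}.
\end{proof}

\section{Instability in the $C^2$ topology}

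In this section, we prove Theorem \ref{Tsharp}. We approximate the holonomy at a tiny scale $s$ by an action on a finite set, which defines a finite cover of $Y$. We embed this cover in $M$ so that nearby sheets move slowly relative to each other. A $C^2$-small Hamiltonian then makes the cover invariant, together with a tube around it.

Let $\F$ be the free group of rank two, and fix a surjection $\Gamma\to\F$. Let $\overline Y\to Y$ be the corresponding cover, so that $M=\F\backslash(\overline Y\times N)$.

We choose $\rho\colon\F\to\mathrm{SU}_{n+1}$ with dense image, such that $\rho(\gamma)$ has simple spectrum for all $\gamma\neq1$. This is possible for the following reason. Density holds on a nonempty open set of pairs \cite{Ku}. For each $\gamma\neq1$, simplicity fails on a real analytic subset of $\mathrm{SU}_{n+1}^2$. This subset is proper, hence null, as one sees from a free subgroup of $\mathrm{SU}_2$ acting on $\mathrm{Sym}^n\mathbb C^2$.

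Embed $N=\mathbb{CP}^n$ equivariantly and isometrically in a Euclidean space $\mathbb E$, and recall that $d=2n$. We use a large parameter $T$, and then a parameter $s$ that is small depending on $T$. Constants $C$ are independent of $T$ and $s$, while those in $O_T(\cdot)$ may depend on $T$. A dot denotes the derivative along $g_t$.

\subsection{Finite approximations of the holonomy}

\begin{lemma}\label{Lfin}
Let $\mathcal E\subset\F\setminus\{1\}$ be finite. For all small $s$, there are a finite $\F$-set $\I$ and a map $x\colon\I\to N$ such that, with $C$ independent of $\mathcal E$:
\begin{enumerate}
\item $|x(\gamma i)-\rho(\gamma)x(i)|\leqslant C|\gamma|s$ for $\gamma\in\F$ and $i\in\I$;
\item each ball of radius $s$ contains $x(i)$ for at most $C$ labels $i$;
\item $|\rho(\gamma)x(i)-x(i)|\geqslant T^2s$ for $\gamma\in\mathcal E$ and $i\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
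The elements of $\mathcal E$ have finitely many fixed points, all nondegenerate. So (3) holds if $x(\I)$ avoids the balls of radius $\Lambda s$ about these points, where $\Lambda$ is a large integer independent of $s$.

For $o\in N$, let $r(o)=\max(0,\Lambda-l)$, where $l$ is the least length of a word taking $o$ to one of the fixed points. The function $r$ has finite support and changes by at most $1$ under a generator. For small $s$, the balls of radius $10\Lambda s$ about the points of its support are disjoint.

Let $V(t)$ be the volume of a ball of radius $t$ in $N$. On each ball $B(o,2r(o)s)$, let $\Psi$ be the radial map $t\mapsto t'$ given by
\[
V(t')=\tfrac12\big(V(t)+V(2r(o)s)\big),
\]
and let $\Psi$ be the identity elsewhere. Differentiating in $r$ shows that $|\partial_rt'|\leqslant Cs$. Hence $|\Psi\rho(\gamma)-\rho(\gamma)\Psi|\leqslant Cs$ almost everywhere, for each generator $\gamma$. The push-forward $\nu$ of the volume under $\Psi$ is supported on the complement of well separated round balls, of radii at least $r(o)s$. Its support is connected, and its density there is $1$ or $2$.

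Take the Voronoi cells of a maximal $s$-separated subset of $\supp\nu$. Each has mass at least $C^{-1}s^d$, so we can choose a unit $\mathfrak m\asymp s^d$ that is smaller than all these masses and divides the total mass. Join two cells if their centres are within $3s$, and choose a rooted spanning tree. Starting from the leaves, let each cell pass to its parent a part of its own original mass, less than $\mathfrak m$, so that what it then holds is a multiple of $\mathfrak m$. Subdividing, we obtain a partition $(Q_i)_{i\in\I}$ of $\supp\nu$ into sets of mass $\mathfrak m$ and diameter at most $Cs$. Any choice of $x(i)\in Q_i$ satisfies (2) and (3).

The sets $\Psi^{-1}Q_i$ have equal volume. By Hall's marriage theorem, for each of the two generators $\gamma$ there is a permutation $i\mapsto\gamma i$ such that $\rho(\gamma)\Psi^{-1}Q_i$ meets $\Psi^{-1}Q_{\gamma i}$ in positive volume. This defines the action and proves (1).
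\end{proof}

\subsection{Slowly varying weights}

For a function $\chi_j$ on $\overline Y$, write $\chi_{\gamma,j}=\chi_j\circ\gamma^{-1}$.

\begin{lemma}\label{Lwt}
There is an absolute constant $m$ such that, for large $T$, there are $\chi_1,\dots,\chi_J\in C_c^\infty(\overline Y,[0,m])$ with the following properties.
\begin{enumerate}
\item Each $\chi_j$ is supported within distance $CT$ of a fixed point of $\overline Y$, and $|\dot\chi_j|\leqslant CT^{-1/2}\chi_j+CT^{-3d}$.
\item Each $\supp\chi_j$ meets $\supp\chi_{\gamma,j'}$ for at most $CT$ pairs $(\gamma,j')$ with $j'\leqslant j$.
\item Let $\I$ be a finite $\F$-set in which no element $\gamma\neq1$ of length at most $CT$ has a fixed point. Then there are subsets $\I_j\subset\I$ such that, for all $(y,i)\in\overline Y\times\I$, at most $m$ of the numbers $\chi_{\gamma,j}(y)$ with $\gamma^{-1}i\in\I_j$ are nonzero, and at least one of them is $\geqslant1$.
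\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi=\phi_0^{6d}$, where $\phi_0\in C_c^\infty((-2,2),[0,1])$ equals $1$ on $[-1,1]$. For a small transversal $D\subset\overline Y$ near the base point, a cutoff $\varphi$ on $D$, and $T'\in\{T,50T\}$, consider
\begin{equation}\label{box}
\chi(y)=\sum_{t\,:\,g_{-t}y\in D}\varphi(g_{-t}y)\,\phi(t/T').
\end{equation}
Each term satisfies (1), as one sees by separating the cases $\phi_0\geqslant T^{-1/2}$ and $\phi_0<T^{-1/2}$.

\emph{Step 1: short closed orbits.} Through each closed orbit in $Y$ of primitive period $\ell\leqslant6T$, take a tiny transversal disc. Make these discs so small that an orbit segment of length $300T$ that meets one of them follows the corresponding closed orbit closely and meets no other disc. Take $\varphi=1$ near the centre, $T'=50T$, and $k=\lceil T/\ell\rceil$. Let $\gamma\in\F$ be the holonomy of the orbit.

If $\gamma=1$, let $\chi_j$ be \eqref{box} divided by $k$, and put $\I_j=\I$.

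If $\gamma\neq1$, let $\chi_j$ be \eqref{box}, which then has a single term. The translates of $\chi_j$ that are nonzero at a given point differ by powers of $\gamma$, and their times $t$ differ by the corresponding multiples of approximately $\ell$. Every cycle of $\gamma$ in $\I$ has length at least $k$. Let $\I_j$ meet each cycle with gaps between $k$ and $2k$.

In both cases, these weights and the number of them counted in (3) are bounded by an absolute constant. One of those counted is at least $1$ whenever $y$ projects into a small open neighbourhood of the short orbits. We put these functions first in the list. Let $Y'\subset Y$ be the complement of that neighbourhood.

\emph{Step 2: sections for $Y'$.} Choose finitely many transversal discs $D_1,D_2,\dots$, each parametrized by $|u|<1$ and without returns in time $6T$, such that every point of $Y'$ is within time $1$ of a point of some disc with $|u|<1/2$. Given $r\in(1/2,1)$ and $\sigma\in(5T,5T+1)$, go through the discs in order. Select a point with $|u|<r$ whenever no previously selected point lies on its orbit within time $\sigma$. The selected points are $5T$-separated along orbits, and every point of $Y'$ is within time less than $5T+2$ of one of them.

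Call an orbit exceptional if it meets some disc at $|u|=r$, or meets the discs at two times differing by $\sigma$. Near a nonexceptional orbit, the selection is locally constant. On each disc, the exceptional points lie in level sets, at the values $r$ and $\sigma$, of countably many locally defined smooth functions that do not depend on $(r,\sigma)$.

Run the selection three times, choosing $(r,\sigma)$ by Sard's theorem. The points exceptional for the first run lie on countably many curves. Those exceptional for the first two runs form a countable set. No point is exceptional for all three. Hence the interiors of the three selected sets together come within time less than $5T+2$ of every point of $Y'$. By compactness, so do suitable compact subsets of these interiors.

Flow these three sets by $lT$, for the integers $|l|\leqslant5$. We obtain $33$ compact sections, each with a $5T$-separated transversal neighbourhood, whose $[-T,T]$-orbits cover $Y'$.

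\emph{Step 3: the remaining weights.} Treat these sections one after another. Cover each by the squares of a fine grid. For each square, take \eqref{box} with $T'=T$, with $D$ a lift of the doubled square, and with $\varphi=1$ on the square itself. Put $\I_j=\I$.

Two weights from the same section overlap only if their doubled squares meet. This gives (3), with an absolute $m$. An orbit segment of length $4T$ meets at most $CT$ supports of translates of the weights from Step 1, and at most $C$ supports from each earlier section. By compactness, the same bounds hold for a sufficiently thin neighbourhood of the segment. So (2) holds if each grid is fine enough compared with the earlier choices.
\end{proof}

\subsection{A slowly moving embedding}

We set $n_0=200m^2$. Apply Lemma \ref{Lfin} with $\mathcal E$ the set of nontrivial elements of length at most $C'T$. Here $C'$ is so large that $\mathcal E$ contains the elements appearing in Lemma \ref{Lwt}(3), and all $\gamma\neq1$ for which some $\supp\chi_j$ meets $\supp\chi_{\gamma,j}$. By Lemma \ref{Lfin}(1) and (3), no element of $\mathcal E$ fixes a label, so the sets $\I_j$ are defined.

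Put $R=Ts$. Choose a maximal $R$-separated subset $\mathcal P$ of $x(\I)$, and let $P(i)\in\mathcal P$ be a point nearest to $x(i)$. Each fibre of the map $P$ has at most $CT^d$ elements. We can therefore assign to the labels numbers $\theta(i)$ in the middle-third Cantor set, so that within each fibre any two differ in a ternary digit of place value at least $T^{-2d}$.

A \emph{vertex} is a tuple $v=(\gamma,j,P,e)$ with $P\in\mathcal P$ and $e\in\{0,1\}$. It will have a position
\[
z_v=\rho(\gamma)z_{j,P,e},\qquad z_{j,P,e}\in N\cap B(P,R).
\]
For $(y,i)\in\overline Y\times\I$, define a probability vector on the vertices by
\[
\mu_i=\frac1{Z_i}\sum_{(\gamma,j)\,:\,\gamma^{-1}i\in\I_j}\chi_{\gamma,j}(y)\Big[(1-\theta(\gamma^{-1}i))\,\delta_{(\gamma,j,P(\gamma^{-1}i),0)}+\theta(\gamma^{-1}i)\,\delta_{(\gamma,j,P(\gamma^{-1}i),1)}\Big].
\]
The normalizing constant satisfies $1\leqslant Z_i\leqslant m^2$, and $\mu_i$ charges at most $2m$ vertices. The construction is $\F$-equivariant. For $y$ near the base point, Lemmas \ref{Lwt}(1) and \ref{Lfin}(1) place these vertices within $CR$ of $x(i)$. So for every $y$, their positions form a set of diameter at most $C_1R$, where $C_1\geqslant1$ is a constant.

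\begin{lemma}\label{Lgen}
The positions can be chosen so that the following holds. Consider at most $4m$ vertices whose weights $\chi_{\gamma,j}$ are all nonzero at some point $y$, and whose positions form a set of diameter at most $3C_1R$. If $\sum u_v=0$, then
\[
\Big|\sum u_vz_v\Big|\geqslant C^{-1}T^{-2/25}R\sum|u_v| .
\]
\end{lemma}

\begin{proof}
Put $\eta=T^{-1/(50m)}$. Choose the points $z_{j,P,e}$ one at a time, in nondecreasing order of $j$. At each step, list the vertices already positioned that lie within $4C_1R$ of $P$ and whose weights have supports meeting $\supp\chi_j$. There are at most $CT$ of them, by Lemma \ref{Lwt}(2).

The $\eta R$-neighbourhood of an affine subspace of dimension less than $4m$ covers a proportion at most $C\eta^{d-4m}$ of $N\cap B(P,R)$. Since $d\geqslant400m^2$, we have $(CT)^{4m}\eta^{d-4m}\to0$. So we can choose $z_{j,P,e}$ at distance at least $\eta R$ from the affine span of any at most $4m$ listed vertices.

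In a collection as in the statement, no two vertices share the same $(j,P,e)$. Otherwise an element of $\mathcal E$ would move $P$ by at most $CTs$, contrary to Lemma \ref{Lfin}(3). The collection is therefore ordered by the construction, and by equivariance each position is $\eta R$-far from the affine span of the earlier ones.

Put $\Delta=|\sum u_vz_v|$. The last coefficient is at most $\Delta/(\eta R)$ in modulus. Transferring it to the first vertex multiplies the bound $\Delta$ by at most $C/\eta$. By induction, $\sum|u_v|\leqslant(C/\eta)^{4m}\Delta/R$.
\end{proof}

Let $\iota(y,i)$ be the point of $N$ nearest to $\sum_v\mu_i(v)z_v$. The map $\iota$ is smooth and equivariant, and its derivatives of each positive order in $y$ are $O_T(s)$.

\begin{prop}\label{Pslow}
For each $y$, there is an ultrametric $\varrho$ on $\I$, with $\varrho(i,i')\geqslant T^{-2d}$ for $i\neq i'$, such that the points $w_i=\iota(y,i)$ satisfy
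\[
|w_i-w_{i'}|\geqslant T^{-1/10}R\varrho(i,i'),\qquad|\dot w_i|\leqslant CT^{-1/2}R .
\]
Moreover, if $\varrho(i,i')<1$, then
\[
|w_i-w_{i'}|\leqslant CR\varrho(i,i'),\qquad|\dot w_i-\dot w_{i'}|\leqslant CT^{-1/2}R\varrho(i,i').
\]
\end{prop}

\begin{proof}
For $i\neq i'$, put $\varrho_j(i,i')=0$ if neither label is in $\I_j$. If both are in $\I_j$ and $P(i)=P(i')$, let $\varrho_j(i,i')$ be the place value of the first ternary digit in which $\theta(i)$ and $\theta(i')$ differ. In all other cases put $\varrho_j(i,i')=1$. Each $\varrho_j$ satisfies the ultrametric inequality, and so does
\[
\varrho(i,i')=\max_{\gamma,j}\ \chi_{\gamma,j}(y)\,\varrho_j(\gamma^{-1}i,\gamma^{-1}i').
\]
Some weight used by $i$ is at least $1$. This gives $\varrho(i,i')\geqslant T^{-2d}$. It also shows that if $\varrho(i,i')<1$, then the vertices of $\mu_i$ and $\mu_{i'}$ lie within $CR$ of each other. Different pairs $(\gamma,j)$ involve disjoint sets of vertices, so comparing the two vectors pair by pair gives
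\[
C^{-1}\varrho(i,i')\leqslant\|\mu_i-\mu_{i'}\|_{\ell^1}\leqslant C\varrho(i,i').
\]

Write $\dot\chi_{\gamma,j}=\lambda_{\gamma,j}\chi_{\gamma,j}+O(T^{-3d})$, with $|\lambda_{\gamma,j}|\leqslant CT^{-1/2}$ and with no error when $\chi_{\gamma,j}(y)=0$. Regard $\lambda$ as a function on the vertices. It does not depend on $i$, and in $\ell^1$ we have
\[
\dot\mu_i=\lambda\mu_i-\Big(\sum_v\lambda(v)\mu_i(v)\Big)\mu_i+O(T^{-3d}).
\]
The main term is a $CT^{-1/2}$-Lipschitz function of the probability vector $\mu_i$. Hence
\[
\|\dot\mu_i\|_{\ell^1}\leqslant CT^{-1/2},\qquad\|\dot\mu_i-\dot\mu_{i'}\|_{\ell^1}\leqslant CT^{-1/2}\varrho(i,i').
\]
The vectors $\mu_i-\mu_{i'}$ and $\dot\mu_i$ have total mass zero, so the upper bounds follow for the barycentres $\sum\mu_i(v)z_v$. For the lower bound, either the two barycentres are at least $R$ apart, or Lemma \ref{Lgen} applies to $\mu_i-\mu_{i'}$.

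Finally, the projection to $N$ changes positions and velocities by $O_T(s^2)$, which is negligible for small $s$.
\end{proof}

\subsection{The perturbed Hamiltonian}

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Put $\sigma=T^{-2d-1}R$. By Proposition \ref{Pslow}, the balls $B(w_i,10\sigma)$ are disjoint.

\emph{Step 1: a Hamiltonian on the fibre.} Fix $y$. For $0\leqslant l\leqslant C\log T$, partition $\I$ by the equivalence relation $\varrho<2^{-l}$. The last partition consists of singletons. In $N$, the classes of level $l$ have diameter at most $CR2^{-l}$ and mutual distances at least $T^{-1/10}R2^{-l}$.

Choose a representative in each class $Q$. Let $u_Q$ be its velocity minus that of the representative of the parent class, with nothing subtracted when $l=0$. Then $|u_Q|\leqslant CT^{-1/2}R2^{-l}$, and $\dot w_i$ is the sum of the $u_Q$ over the classes containing $i$.

For each $Q$, take an affine function on $\mathbb E$ that vanishes at the representative, has gradient of size at most $C|u_Q|$, and whose Hamiltonian vector field on $N$ is $u_Q+O_T(s^2)$ at the points of $Q$. Multiply it by a cutoff that equals $1$ near $Q$ and is supported within $\frac13T^{-1/10}R2^{-l}$ of $Q$. The product has $C^2$ norm at most $CT^{-1/2+1/5}$, and products of the same level have disjoint supports. Their sum $H_y$ over all levels satisfies
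\[
|H_y|_{C^2(N)}\leqslant CT^{-3/10}\log T\leqslant T^{-1/4},\qquad D^kH_y=O_T(s^{2-k}).
\]
Its Hamiltonian vector field at $w_i$ is $\dot w_i+O_T(s^2)$.

Cover $Y$ by balls of a small radius $\epsilon_0$. Use the flat connection and a partition of unity to patch the functions $H_y$ attached to their centres into a function $H$ on $M$. The error in the velocities becomes $O_T(\epsilon_0s+s^2)$. Choose $\epsilon_0$ depending on $T$ but not on $s$, so that this error is at most $T^{-1}\sigma$. We have $\partial_y^l\partial_w^kH=O_T(s^{2-k})$, and therefore $|H|_{C^2(M)}\leqslant CT^{-1/4}$.

\emph{Step 2: an invariant submanifold.} Extend $\iota$ and $H$ to be homogeneous of degree zero in $\xi$. From now on $y$ denotes a point of $T^*X$, and we work over a neighbourhood of $K$. Put
\[
\HH_1=\|\xi\|^2+2\|\xi\|H .
\]
The graphs of the maps $\iota(\cdot,i)$ descend to an embedded submanifold $S\subset q^*T^*X$. It is symplectic, since $d\iota=O_T(s)$. Along $S$, the map $\pi(\dot y,\dot w)=\dot w-d\iota(\dot y)$ takes values in $T_wN$ and has kernel $TS$.

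Let $\zeta$ be the image under $\pi$ of the Hamiltonian vector field of $\HH_1$. The base component of this field is that of $\|\xi\|^2$, up to $O_T(s^2)$. By Step 1, $|\zeta|\leqslant CT^{-1}\sigma$, and the first two derivatives of $\zeta$ along $S$ are $O_T(s)$.

Near each sheet, add to $\HH_1$ the function
\[
\varphi\big(|w-\iota(y,i)|/\sigma\big)\,\big\langle\zeta'(y,i),\,w-\iota(y,i)\big\rangle,\qquad\zeta'(y,i)\in T_{\iota(y,i)}N,
\]
where $\varphi$ is a fixed cutoff equal to $1$ near $0$ and vanishing beyond $1$. This changes $\zeta$ by $(\mathcal J+O_T(s^2))\zeta'$, where $\mathcal J$ is a fixed nonzero multiple of the complex structure. So we can choose $\zeta'$ to cancel $\zeta$, and it obeys the same bounds as $\zeta$. The added function has $C^2$ norm at most $CT^{-1}+O_T(s)$.

The resulting Hamiltonian $\HH_2$ leaves $S$ invariant. It satisfies $|\HH_2-\|\xi\|^2|_{C^2}\leqslant CT^{-1/4}$, and its mixed derivatives $\partial_y\partial_w\HH_2$ are $O_T(s)$.

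\emph{Step 3: an invariant tube.} The map $\pi$ identifies the symplectic normal bundle of $S$ with $TN|_S$, and it matches the symplectic forms up to $O_T(s^2)$ in $C^1$. So the normal bundle has a compatible metric $\mathcal Q$ that agrees with $|\pi(\cdot)|^2$ up to $O_T(s^2)$ in $C^1$. Evaluating the linearized flow of $\HH_2$ on vertical vectors shows that the derivative of $\mathcal Q$ along this flow is bounded by $CT^{-1/4}\mathcal Q$.

By the symplectic neighbourhood theorem \cite[\S\,3.4]{MS}, a neighbourhood of $S$ carries a Hamiltonian circle action that fixes $S$ and rotates its normal bundle. Its Hamiltonian $\mathscr G$ vanishes to second order on $S$, with Hessian $\mathcal Q$. Thus $\{\HH_2,\mathscr G\}$ vanishes to second order on $S$, with Hessian bounded by $CT^{-1/4}\mathcal Q$.

Let $\overline\HH$ be the average of $\HH_2$ over the circle action. The difference $\overline\HH-\HH_2$ is an average of integrals of this bracket along circle orbits. It therefore has the same vanishing and the same Hessian bound. Put
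\[
\HH=\HH_2+\varphi(\mathscr G/\epsilon^2)\,(\overline\HH-\HH_2).
\]
As $\epsilon\to0$, the last term has $C^2$ norm at most $CT^{-1/4}+o(1)$. Finally, multiply $\HH-\|\xi\|^2$ by a fixed cutoff in $\|\xi\|$, supported in $K$ and equal to $1$ near $\{a\leqslant\|\xi\|^2\leqslant b\}$. We obtain $|\HH-\|\xi\|^2|_{C^2}\leqslant CT^{-1/4}$.

Let $c\in[a,b]$. The level $\HH^{-1}(c)$ meets $S$, and near this intersection $\HH=\overline\HH$ Poisson commutes with $\mathscr G$. For small $\epsilon'>0$, the set $\{\mathscr G<\epsilon'\}\cap\HH^{-1}(c)$ is therefore nonempty, open and invariant, and it does not have full measure. The flow is not ergodic on $\HH^{-1}(c)$. Since $T$ is arbitrarily large, the theorem follows.
\end{proof}

\end{document}
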